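# How Many Models Stabilize Multi-agent Performative Prediction? An Exact Threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

Agents that share one model are guaranteed a performatively stable solution only when $\rho=\epsilon_{\sf avg}L/\mu<1$. Here $\epsilon_{\sf avg}$ is the average sensitivity of their users, and $\mu,L$ are the convexity and smoothness constants of the loss. We show that this is the first in a sequence of exact thresholds. If users are split evenly among $k$ models, an exactly stable solution is guaranteed if and only if $\rho<k+\sqrt{k(k-1)}$. About $\rho/2$ models therefore stabilize feedback of any strength, in every dimension. We give a decentralized greedy deployment scheme that converges linearly, up to sampling error, throughout this region and has linear speedup in the number of agents. We also prove lower bounds that hold when the weights of the models are free and a single stable model exists. A deterministic scheme with a dimension-free number of deployments needs $\rho/4$ models, and finding $k$ stable models is PPAD-hard for some $\rho$ polynomial in $k$.

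## 1 Introduction

A deployed model changes the data on which it is later retrained. Perdomo et al. (2020) call a model *performatively stable* if it is optimal for the data it induces. They showed that retraining finds such a model when $\epsilon<\mu/L$, where $\epsilon$ is the sensitivity of the population. Li, Yau and Wai (2022) studied $n$ networked agents that must agree on one model. They showed that only the average sensitivity has to lie below $\mu/L$, and that decentralized SGD with greedy deployment (DSGD-GD) then converges with linear speedup.

The condition $\rho=\epsilon_{\sf avg}L/\mu<1$ is the main restriction of this theory. Beyond it a stable model need not exist, and finding one is PPAD-hard even when it does (Anagnostides et al., 2026a). Farina and Perdomo (2026a) avoid both obstacles by assigning users to models at random. Their mixtures have stability gap $\Delta$ and contain $\mathrm{poly}(1/\Delta)$ models. They later reduced this to $\widetilde{\mathcal O}(d\log(1/\Delta))$ models in dimension $d$, and raised the question of how much randomness stability requires (Farina and Perdomo, 2026b).

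We ask: *How strong can the feedback be if only $k$ models may be kept in service? Can a network find these models at a cost independent of the dimension? Could another algorithm manage with fewer?* Our contributions, for Lipschitz distribution maps, are as follows.

- We find the **necessary and sufficient condition** for stability with $k$ models of arbitrary prescribed weights. For equal weights it is $\rho<k+\sqrt{k(k-1)}$. The case $k=1$ is the condition of Li, Yau and Wai. The number of models depends on neither $d$ nor $\Delta$, and stability is exact.
- We give a **decentralized scheme** that works up to this threshold. With $\lceil 2\rho\rceil+1$ models and $L/\mu=\mathcal O(\rho)$, it uses $\mathcal O(\rho\log(1/\Delta))$ deployments and $\widetilde{\mathcal O}(\rho+\rho\sigma^2/(\mu n\Delta))$ samples per agent, where $\sigma^2$ is the gradient variance.
- We prove **lower bounds**. Among deterministic dimension-free schemes, our number of models is optimal up to a factor of about two, and our deployment count is optimal in order. Randomizing over a fixed number of models does not remove PPAD-hardness.

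Section 2 sets up the problem and the scheme. Section 3 states the results and proves the first two theorems from four lemmas. Section 4 works out an example. The remaining proofs are in the appendix.

**Related Works.** Stochastic methods for $\rho<1$ were analyzed by Mendler-Dünner et al. (2020) and Drusvyatskiy and Xiao (2023). Competing agents were studied by Narang et al. (2023) and Mahrous and Di Pietro (2026). Hardt (2026) treats strong feedback under structural assumptions on the response. Our notion of stability is that of Farina and Perdomo (2026a), which is closely related to expected variational inequalities (Zhang et al., 2025).

Our upper bound combines known tools: proximal steps (Rockafellar, 1976), the negative regret terms behind the prox-method (Nemirovski, 2004), and Maurey's sampling argument (Pisier, 1981), derandomized by conditional expectations. The new point is that the gain from the proximal step and the loss from sampling balance exactly at the threshold for existence. The one-sided Lipschitz property that we use also appears in Anagnostides et al. (2026a), for $\rho$ near one.

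Our deployment lower bounds use the resisting oracle of Nemirovski and Yudin (1983). One adapts the chain used for bilinear games by Zhang, Hong and Zhang (2022). The other uses a nonlinear shift in the spirit of Kakutani (1943). Our hardness results start from Rubinstein (2016). Anagnostides et al. (2026b) also use logarithmically many copies of a Brouwer map to defeat solutions of bounded support, for the different problem of fixed sets. They take a direct sum, whereas we take an adaptive tensor product.

## 2 Problem Setup

There are $n$ agents on a connected undirected graph $G$. When agent $i$ deploys $\theta\in\mathbb R^d$, its users produce samples from $\mathcal D_i(\theta)$. The loss is $\ell(\theta;z)$.

We divide the users into $k$ *cells* with masses $w_j>0$, where $\sum_jw_j=1$. Cell $j$ has distribution map $\mathcal P_j$ and receives one model $\theta_j$. We call $\vartheta=(\theta_1,\dots,\theta_k)$ a *menu*. Set $f_j(\theta;\bar\theta)=\mathbb E_{Z\sim\mathcal P_j(\bar\theta)}[\ell(\theta;Z)]$ and

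$$
\operatorname{Gap}(\vartheta)=\sum_{j=1}^k w_jf_j(\theta_j;\theta_j)-\min_{y\in\mathbb R^d}\sum_{j=1}^k w_jf_j(y;\theta_j). \tag{1}
$$

A menu is *stable* if $\operatorname{Gap}(\vartheta)\le0$. This means that pooling the induced data and retraining a model on it brings no improvement. Two regimes are of main interest.

**Example 1 (Shared menu).** All agents agree on $k$ models and assign each user to one of them uniformly at random. Then $w_j=1/k$ and $\mathcal P_j=\frac1n\sum_i\mathcal D_i$. For $k=1$, a stable menu is the multi-agent performative stable (Multi-PS) solution of Li, Yau and Wai.

**Example 2 (Local models).** Each agent serves all its users with one model of its own, and nothing is randomized. Then $k=n$, $w_j=1/n$ and $\mathcal P_j=\mathcal D_j$. Stability means that no common model does better on the pooled data.

**Comparison to Existing Works.** In Example 1, (1) is the gap of Farina and Perdomo (2026a,b) for a mixture of $k$ models. Their results allow discontinuous distribution maps, while we keep the Lipschitz assumption of Li, Yau and Wai. In return, the number of models, deployments and samples depends on $\rho$ instead of $d$.

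**Decentralized Scheme.** Consider Example 1 or 2 with $k\ge2$, and define

$$
g_j(\theta)=\mu^{-1}\nabla f_j(\theta;\theta).
$$

Gradients are always taken in the first argument. Let $n_0$ be the number of agents serving a cell, so $n_0=n$ in Example 1 and $n_0=1$ in Example 2.

One *deployment* of $\theta$ produces an estimate $\hat g_j(\theta)$ as follows. Each of these agents draws $m$ fresh batches of $b$ samples. Averaging $\nabla\ell/\mu$ over each batch and over the agents gives $m$ vectors. The estimate is the one among them that is the center of the smallest ball containing more than half of them (Nemirovski and Yudin, 1983; Hsu and Sabato, 2016).

> **Anchored Greedy Deployment (Anchor-GD) Scheme**
>
> Start from a common $\theta^0$. Set $\theta_j^0=\theta^0$, $z_j^0=\theta^0-\hat g_j(\theta^0)/\nu$, and the *anchor* $c^1=\frac1k\sum_jz_j^0$. For $t=1,\dots,K$:
>
> **(Phase 1)** Each cell starts at $\theta=c^t$ and repeats $S$ times
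> $$\theta\leftarrow\theta-\eta\big(\theta-c^t+\gamma\hat g_j(\theta)\big).$$
> It calls the result $\theta_j^t$, deploys it, and sets $z_j^t=\theta_j^t-\hat g_j(\theta_j^t)/\nu$.
>
> **(Phase 2)** The agents set $c^{t+1}=(1-\alpha)c^t+\frac{\alpha}{k}\sum_jz_j^t$.
>
> **(Selection)** Let $p_0=(1-\alpha)^K$ and $p_t=\alpha(1-\alpha)^{K-t}$ for $1\le t\le K$. For $j=1,\dots,k$ in turn, choose $t_j$ to minimize over $0\le t\le K$
> $$w_j\big(\|\theta_j^t-z_j^t\|^2-\|z_j^t\|^2\big)+\Big\|w_jz_j^t+\sum_{l<j}w_lz_l^{t_l}+\sum_{l>j}w_l\sum_{u=0}^Kp_uz_l^u\Big\|^2. \tag{2}$$
> Output $\vartheta=(\theta_1^{t_1},\dots,\theta_k^{t_k})$.

Network averages are computed exactly on a breadth-first spanning tree, in $2\operatorname{diam}(G)$ rounds each. In Example 1 the cells are identical, so one run of Phase 1 serves all of them and every agent can evaluate (2) alone. In Example 2, Phase 1 is local, and (2) is evaluated by passing a running sum around the tree.

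## 3 Main Results

We use the following assumptions, with gradient and expectation interchangeable throughout.

**A1.** Each $f_j(\cdot;\bar\theta)$ is finite and $\mu$-strongly convex, with $\mu>0$.

**A2.** $\|\nabla\ell(\theta;z)-\nabla\ell(\theta';z')\|\le L(\|\theta-\theta'\|+\|z-z'\|)$.

**A3.** $\mathcal W_1(\mathcal P_j(\theta),\mathcal P_j(\theta'))\le\bar\epsilon_j\|\theta-\theta'\|$, where $\mathcal W_1$ is the Wasserstein-1 distance.

Write $\kappa=L/\mu$, $\rho_j=\bar\epsilon_jL/\mu$ and $\rho=\max_j\rho_j$. If $\mathcal D_i$ has sensitivity $\epsilon_i$, we may take $\bar\epsilon_j=\epsilon_{\sf avg}$ in Example 1 and $\bar\epsilon_j=\epsilon_j$ in Example 2. Define

$$
\rho^\star(w)=\frac{1}{1-\sqrt{1-w}},\qquad\text{so that}\qquad\rho^\star(1/k)=k+\sqrt{k(k-1)}.
$$

> **Theorem 1 (Exact threshold).**
>
> (i) Under A1–A3, if $\rho_j<\rho^\star(w_j)$ for every $j$, then a stable menu exists.
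>
> (ii) Fix $0<\mu\le L$, the masses and the sensitivities, and suppose $\rho_j\ge\rho^\star(w_j)$ for some $j$. Then there is an instance of A1–A3 with $d=1$ in which every menu has $\operatorname{Gap}\ge\mu w_j/(2\rho_j^2)$. Such an instance also exists within Example 1, for any $\epsilon_1,\dots,\epsilon_n$ with $\epsilon_{\sf avg}L/\mu\ge\rho^\star(1/k)$.

For a shared menu, the condition is $\epsilon_{\sf avg}<(k+\sqrt{k(k-1)})\,\mu/L$:

| Number of models $k$ | 1 | 2 | 3 | 5 | 10 |
|---|---|---|---|---|---|
| Threshold on $\epsilon_{\sf avg}L/\mu$ | 1 | 3.41 | 5.45 | 9.47 | 19.49 |

Equivalently, for $\rho\ge1$ the least number of equally weighted models that always suffices is exactly

$$
\left\lfloor\frac{\rho^2}{2\rho-1}\right\rfloor+1 .
$$

For local models, the condition is $\max_i\epsilon_i<(n+\sqrt{n(n-1)})\,\mu/L$. The consensus condition is $\sum_i\epsilon_i<n\mu/L$, so letting agents disagree replaces the sum by a maximum and nearly doubles the bound.

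**Convergence Analysis of the Anchor-GD Scheme.** We add an assumption on the noise.

**A4.** For every agent $i$ and every $\theta$, the gradient $\nabla\ell(\theta;Z)$ with $Z\sim\mathcal D_i(\theta)$ has variance at most $\sigma^2$. Given the deployed models, samples are independent.

Let $\gamma^\star(w)=(1-w)^{-1/2}-1$, so that $\rho^\star(w)=1+1/\gamma^\star(w)$. Choose $\gamma\in(0,\frac12]$ and a margin $\delta\in(0,1)$ with

$$
\gamma(\rho-1)\le1-\delta,\qquad\gamma^\star(1/k)\le(1-\delta)\gamma. \tag{3}
$$

For $k\ge2$ we have $\gamma^\star(1/k)<\frac12$, so this choice is possible exactly when $\rho<\rho^\star(1/k)$. Set

$$
\Lambda=1+\gamma(\kappa+\rho),\quad\eta=\frac{\delta}{\Lambda^2},\quad\nu=1-\frac\delta4,\quad\alpha=\frac{\delta\gamma}{9},\quad S=\Big\lceil\frac{2\Lambda^2}{\delta^2}\log\frac{10\Lambda}{\delta}\Big\rceil. \tag{4}
$$

Each agent makes $N=1+K(S+1)$ deployments.

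> **Theorem 2 (Convergence up to the threshold).** Assume A1–A4 in Example 1 or 2, with $k\ge2$ and $\rho<\rho^\star(1/k)$. Use the parameters (3)–(4) and $m=\lceil8\log(kN/\zeta)\rceil$, where $\zeta\in(0,1)$. With probability at least $1-\zeta$, the output of Anchor-GD satisfies
> $$\operatorname{Gap}(\vartheta)\le2\mathsf D\,e^{-\delta\gamma K/9}+\frac{504\Lambda^2}{\delta^3}\cdot\frac{\sigma^2}{\mu n_0b}, \tag{5}$$
> where $\mathsf D=\frac1{\mu k}\sum_j\|\nabla f_j(\theta^0;\theta^0)\|^2$.

For example, let $\rho\ge1$ and $k\ge2\rho+1$. Since $\gamma^\star(1/k)\le1/(2k-2)$, we may take $\gamma=1/(2\rho)$ and $\delta=\frac12$. Then $\Lambda=\frac32+\kappa/(2\rho)$. If $\kappa=\mathcal O(\rho)$, a shared menu with gap at most $\Delta$ costs

$$
\mathcal O\big(\rho\log(\mathsf D/\Delta)\big)\ \text{deployments}\qquad\text{and}\qquad\widetilde{\mathcal O}\Big(\rho+\frac{\rho\sigma^2}{\mu n\Delta}\Big)\ \text{samples per agent}.
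$$

For larger $\kappa$, the deployment count grows by a factor $\widetilde{\mathcal O}(\Lambda^2)$, and the number of models is unchanged.

**Effects of Network Topology and Heterogeneity.** For a shared menu, the noise term in (5) decays as $1/n$, so the linear speedup of DSGD-GD extends to feedback of any strength. The graph affects only the number of communication rounds, which is $\mathcal O(N\operatorname{diam}(G))$ and hence logarithmic in $1/\Delta$. No bound on heterogeneity is needed.

**Lower Bounds.** The counterexample in Theorem 1(ii) has prescribed weights and unbounded responses. The next theorem shows that many models are needed even without these features.

We take $\ell(\theta;z)=\frac12\|\theta-z\|^2$, so $\mu=L=1$, and let $\mathcal D_i(\theta)$ be the point mass at $T_i(\theta)$. A deployment reveals $T_i(\theta)$ exactly. In (a)–(c), all agents have the same $\rho$-Lipschitz map $T$, and the scheme may choose the weights of its $k$ models freely.

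> **Theorem 3 (Lower bounds).** There is an absolute constant $C$ such that the following hold. Every instance used has a Multi-PS solution.
>
> (a) For every deterministic scheme making $N\le d/2-k$ deployments, there is an instance with $\|T\|\le1$ on which $\operatorname{Gap}\ge\frac1{2k}-\frac2\rho$.
>
> (b) For every deterministic scheme making $1\le N\le(d-k-1)/2$ deployments, there is an instance with $\|T(0)\|=1$ on which $\operatorname{Gap}\ge e^{-2N/\rho}/(2(1+\rho)^2)$.
>
> (c) For each fixed $k$, it is PPAD-hard to find $k$ weighted models with $\operatorname{Gap}<1/(4k)$, even if $\rho\le(4k)^C$ and $\|T\|\le1$.
>
> (d) For local models, it is PPAD-hard to find a menu with $\operatorname{Gap}<1/(4n^2)$, even if $\max_i\epsilon_i\le Cn$, $\epsilon_{\sf avg}\le C$ and $\|T_i\|\le1$.

The proof is in Appendix D. Anchor-GD succeeds whenever $\rho<k+\sqrt{k(k-1)}$, which exceeds $2k-1$ for $k\ge2$. By (a), no deterministic dimension-free scheme succeeds for $\rho>4k$. By (b), order $\rho\log(1/\Delta)$ deployments are necessary in high dimension as $\Delta\to0$, however many models are used. By (c), a polynomial-time algorithm needs $\rho^{\Omega(1)}$ models unless PPAD is tractable. By (d), the computational threshold for local models is of order $n$ even when responses are bounded.

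### 3.1 Proof of Theorems 1 and 2

The first lemma shows that an anchored step is well posed far beyond $\rho=1$.

**Lemma 1 (Anchored step).** *Under A1–A3, for $\gamma>0$ and any $c$, the map $H(\theta)=\theta-c+\gamma g_j(\theta)$ is $(1+\gamma(\kappa+\rho_j))$-Lipschitz, and*

$$
\langle H(\theta)-H(\theta'),\theta-\theta'\rangle\ge\big(1-\gamma(\rho_j-1)\big)\|\theta-\theta'\|^2 .
$$

*In particular, $H$ has a unique zero if $\gamma(\rho_j-1)<1$.*

The second reduces the gap to Euclidean geometry. For pairs $(\theta_j,z_j)$, define

$$
\Gamma=\sum_jw_j\|\theta_j-z_j\|^2-\min_y\sum_jw_j\|z_j-y\|^2=\sum_jw_j\big(\|\theta_j-z_j\|^2-\|z_j\|^2\big)+\Big\|\sum_jw_jz_j\Big\|^2. \tag{6}
$$

**Lemma 2 (Quadratic bound).** *Assume A1. If $z_j=\theta_j-g_j(\theta_j)$, then $\operatorname{Gap}\le\frac\mu2\Gamma$, with equality when every $f_j(\cdot;\bar\theta)$ is quadratic with Hessian $\mu I$. If instead $z_j=\theta_j-\hat g_j/\nu$, with $0<\nu<1$ and $\|\hat g_j-g_j(\theta_j)\|\le s$, then*

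$$
\operatorname{Gap}\le\frac\mu2\Big(\nu\Gamma+\frac{s^2}{1-\nu}\Big).
$$

Both lemmas are proved in Appendix A. The next lemma, proved in Appendix B, is the main step. It holds for arbitrary sequences of points.

**Lemma 3 (Selection).** *Let $k\ge2$ and $\alpha\in(0,1)$, and let $\omega_j$ be proportional to $w_j(1-w_j)$ with $\sum_j\omega_j=1$. Given any pairs $(\theta_j^t,z_j^t)$ for $0\le t\le K$, define*

$$
c^1=\sum_j\omega_jz_j^0,\qquad c^{t+1}=(1-\alpha)c^t+\alpha\sum_j\omega_jz_j^t .
$$

*Then the pairs selected by (2) satisfy*

$$
\Gamma\le p_0\sum_jw_j\|\theta_j^0-z_j^0\|^2+\sum_{t=1}^Kp_t\sum_jw_j\Big[\|\theta_j^t-z_j^t\|^2-(1-w_j)(1-\alpha)\|z_j^t-c^t\|^2\Big]. \tag{7}
$$

An exact anchored step gives $\|z-c\|=(1+\gamma)\|\theta-z\|$. For small $\alpha$, the bracket in (7) is therefore nonpositive once $(1+\gamma)^2(1-w_j)>1$. Lemma 1 permits any $\gamma$ with $\gamma(\rho_j-1)<1$. These two requirements are compatible exactly when $\rho_j<\rho^\star(w_j)$.

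The last lemma, proved in Appendix C, controls the bracket when the step is inexact.

**Lemma 4 (Inexact step).** *In the setting of Theorem 2, put $s=6\sigma/(\mu\sqrt{n_0b})$. With probability at least $1-\zeta$, every estimate $\hat g_j$ has error at most $s$. On this event, every bracket in (7) is at most $21\Lambda^2s^2/\delta^3$.*

**Proof of Theorem 1(i).** If $k=1$, then $\rho_1<1$. By Appendix A, $g_1$ is then Lipschitz and strongly monotone, so it has a zero, and this zero is stable.

Let $k\ge2$. Choose $\gamma_j>\gamma^\star(w_j)$ with $\gamma_j(\rho_j-1)<1$. Then choose $\alpha\in(0,1)$ so small that

$$
\lambda_j:=(1-w_j)(1-\alpha)(1+\gamma_j)^2-1>0\qquad\text{for all }j .
$$

Start from any $\theta_j^0$ and define the anchors as in Lemma 3. For $t\ge1$, let $\theta_j^t$ be the solution of $\theta=c^t-\gamma_jg_j(\theta)$ given by Lemma 1. For $t\ge0$, let $z_j^t=\theta_j^t-g_j(\theta_j^t)$.

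For $t\ge1$ we have $z_j^t-c^t=-(1+\gamma_j)g_j(\theta_j^t)$. By Lemmas 2 and 3, the menu selected after $K$ steps satisfies

$$
\operatorname{Gap}\le\frac\mu2(1-\alpha)^K\Big[\sum_jw_j\|g_j(\theta_j^0)\|^2-\alpha\sum_{t=1}^K(1-\alpha)^{-t}\sum_jw_j\lambda_j\|g_j(\theta_j^t)\|^2\Big].
$$

If the bracket is nonpositive for some $K$, this menu is stable. Otherwise $\|g_j(\theta_j^t)\|=\mathcal O((1-\alpha)^{t/2})$ for every $j$. The increments

$$
c^{t+1}-c^t=-\alpha\sum_j\omega_j(1+\gamma_j)g_j(\theta_j^t)
$$

are then summable, so $c^t$ converges to some $c$. Hence $\theta_j^t\to c$, and $g_j(c)=0$ for all $j$ by continuity. The menu $(c,\dots,c)$ has gap zero. ∎

**Proof of Theorem 1(ii).** Take $\ell(\theta;z)=\frac\mu2\theta^2-L\theta z$, which satisfies A1 and A2. Let $\mathcal P_j(\theta)$ be the point mass at $\bar\epsilon_j|\theta|+\mu/L$. Let every other cell have the point mass at $0$.

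With $z_l=\theta_l-g_l(\theta_l)$, we get $z_j=\rho_j|\theta_j|+1$ and $z_l=0$ for $l\ne j$. All $z_l$ are nonnegative, so Lemma 2 and (6) give

$$
\frac2\mu\operatorname{Gap}=\Gamma\ge\sum_lw_l\big[(z_l-\theta_l)^2-(1-w_l)z_l^2\big]. \tag{8}
$$

The terms with $z_l=0$ are nonnegative. The hypothesis $\rho_j\ge\rho^\star(w_j)$ says that $1-1/\rho_j\ge\sqrt{1-w_j}$. Therefore

$$
z_j-\theta_j\ge z_j-\frac{z_j-1}{\rho_j}\ge\sqrt{1-w_j}\,z_j+\frac1{\rho_j},
$$

and the $j$th bracket in (8) is at least $\rho_j^{-2}$.

For Example 1, let $\mathcal D_i(\theta)$ be the point mass at $\epsilon_i|\theta|+\mu/L$. Then $z_l=\rho|\theta_l|+1$ for every $l$, and every bracket in (8) is at least $\rho^{-2}$. ∎

**Proof of Theorem 2.** Work on the event of Lemma 4. The masses are equal, so the anchors of the scheme are those of Lemma 3. Since $\nu\ge\frac34$,

$$
\nu\|\theta_j^0-z_j^0\|^2=\|\hat g_j(\theta^0)\|^2/\nu\le\tfrac83\big(\|g_j(\theta^0)\|^2+s^2\big).
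$$

Lemmas 2, 3 and 4 now give

$$
\operatorname{Gap}\le\frac43(1-\alpha)^K\mathsf D+\frac{\mu s^2}2\Big(\frac83+\frac{21\Lambda^2}{\delta^3}+\frac4\delta\Big)\le2\mathsf De^{-\alpha K}+\frac{14\mu\Lambda^2s^2}{\delta^3}.
$$

Substituting $\alpha$ and $s$ gives (5). ∎

## 4 A Worked Example

We report no numerical experiments. Instead we solve in closed form the Gaussian mean estimation problem of Li, Yau and Wai. There $\ell(\theta;Z)=\frac12(\theta-Z)^2$ and $\mathcal D_i(\theta)=\mathcal N(10+\epsilon_i\theta,\sigma^2)$, so $\rho=\epsilon_{\sf avg}$. By Lemma 2, the shared menu $(\bar\theta-r,\bar\theta+r)$ has

$$
2\operatorname{Gap}=\big(10+(\rho-1)\bar\theta\big)^2-(2\rho-1)r^2 .
$$

At $\rho=1$, every single model has gap $50$, while the menu $(-10,10)$ is exactly stable. For $\rho\in\{1.01,1.05,1.1\}$, where those authors observed DSGD-GD to diverge, Theorem 2 applies with two models. The formula also shows the mechanism. Each model pulls its own users toward itself, and a single retrained model cannot reproduce that advantage.

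**Conclusions & Limitations.** The barrier $\epsilon_{\sf avg}<\mu/L$ is the price of keeping one model. With $k$ equally weighted models it moves to exactly $(k+\sqrt{k(k-1)})\,\mu/L$, and a decentralized scheme works on the whole region.

Several questions remain open. For free weights, the threshold for deterministic dimension-free schemes is located only between about $2k$ and $4k$. For polynomial-time algorithms, the number of models is located only between $\rho^{\Omega(1)}$ and $\mathcal O(\rho)$. We do not know whether the factor $\rho$ in the sample bound is needed. Anchor-GD is synchronous and uses bounds on $\mu$, $L$ and $\rho$. Finally, a stable menu, like a stable model, need not minimize the performative risk.

## A Proof of Lemmas 1 and 2

**Lemma 1.** For a unit vector $v$, the function $z\mapsto\langle v,\nabla\ell(\theta;z)\rangle$ is $L$-Lipschitz. Kantorovich–Rubinstein duality and A3 give

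$$
\|\nabla f_j(\theta;\theta)-\nabla f_j(\theta;\theta')\|\le\mu\rho_j\|\theta-\theta'\|.
$$

The map $\nabla f_j(\cdot;\theta')$ is $L$-Lipschitz and $\mu$-strongly monotone. Adding and subtracting $\nabla f_j(\theta;\theta')$ shows that $g_j$ is $(\kappa+\rho_j)$-Lipschitz and that

$$
\langle g_j(\theta)-g_j(\theta'),\theta-\theta'\rangle\ge(1-\rho_j)\|\theta-\theta'\|^2 .
$$

The bounds on $H$ follow. If a map $H$ is Lipschitz and strongly monotone, then $\theta\mapsto\theta-\eta H(\theta)$ is a contraction for small $\eta>0$, so $H$ has a unique zero. ∎

**Lemma 2.** By A1, for every $y$,

$$
\frac2\mu\big(f_j(\theta_j;\theta_j)-f_j(y;\theta_j)\big)\le2\langle g_j(\theta_j),\theta_j-y\rangle-\|\theta_j-y\|^2,
$$

with equality in the quadratic case. If $z_j=\theta_j-g_j(\theta_j)$, the right side equals $\|\theta_j-z_j\|^2-\|z_j-y\|^2$. In the inexact case, Young's inequality bounds it by

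$$
2\langle\hat g_j,\theta_j-y\rangle-\nu\|\theta_j-y\|^2+\frac{s^2}{1-\nu}=\nu\big(\|\theta_j-z_j\|^2-\|z_j-y\|^2\big)+\frac{s^2}{1-\nu}.
$$

Sum with weights $w_j$ and maximize over $y$. ∎

## B Proof of Lemma 3

The numbers $p_0,\dots,p_K$ sum to one. Draw $t_1,\dots,t_k$ independently from this distribution. Write $z_j=z_j^{t_j}$, $\bar z=\sum_jw_jz_j$ and $a_j=w_j(1-w_j)$.

*Sampling.* Let $y_0=\mathbb E\bar z$. By independence,

$$
\mathbb E\|\bar z-y_0\|^2=\sum_jw_j^2\,\mathbb E\|z_j-\mathbb Ez_j\|^2\le\sum_jw_j^2\,\mathbb E\|z_j-y_0\|^2 .
$$

Consequently,

$$
\mathbb E\min_y\sum_jw_j\|z_j-y\|^2=\sum_jw_j\mathbb E\|z_j-y_0\|^2-\mathbb E\|\bar z-y_0\|^2\ge\sum_ja_j\mathbb E\|z_j-y_0\|^2. \tag{9}
$$

*Variance of the trajectory.* Define

$$
Q_0(y)=\sum_ja_j\|z_j^0-y\|^2,\qquad Q_t(y)=(1-\alpha)Q_{t-1}(y)+\alpha\sum_ja_j\|z_j^t-y\|^2 .
$$

The right side of (9) is $Q_K(y_0)$. By induction,

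$$
Q_t(y)=V_t+\Big(\sum_ja_j\Big)\|y-c^{t+1}\|^2,\qquad V_t=\min Q_t\ge0 .
$$

For all $y,c,z$ we have $(1-\alpha)\|y-c\|^2+\alpha\|z-y\|^2\ge\alpha(1-\alpha)\|z-c\|^2$. Applying this to each $j$ gives

$$
V_t\ge(1-\alpha)V_{t-1}+\alpha(1-\alpha)\sum_ja_j\|z_j^t-c^t\|^2 .
$$

Hence

$$
Q_K(y_0)\ge V_K\ge(1-\alpha)\sum_{t=1}^Kp_t\sum_ja_j\|z_j^t-c^t\|^2 .
$$

Together with (6) and (9), this bounds $\mathbb E\Gamma$ by the right side of (7).

*Derandomization.* By the second formula in (6), $\mathbb E[\Gamma\mid t_1,\dots,t_j]$ equals the expression (2) at $t=t_j$, plus terms that do not depend on $t_j$. Each choice in the selection rule therefore does not increase this conditional expectation. The final value of $\Gamma$ is at most $\mathbb E\Gamma$. ∎

## C Proof of Lemma 4

*Estimates.* Condition on the past. The $m$ batch averages are independent and unbiased, with mean squared error at most $(s/6)^2$. By Chebyshev's inequality, each lies within $s/3$ of $g_j(\theta)$ with probability at least $\frac34$. Call such an average good.

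By Hoeffding's inequality, more than half are good with probability at least $1-e^{-m/8}$. In that case the selected ball has radius at most $2s/3$ and contains a good average, so its center has error at most $s$. A union bound over at most $kN$ estimates proves the first claim.

*Phase 1.* Fix $j$ and $t\ge1$, and drop these indices. By Lemma 1 and (3), $H(x)=x-c+\gamma g(x)$ is $\Lambda$-Lipschitz and $\delta$-strongly monotone. Let $x^\star$ be its zero.

An exact step contracts the distance to $x^\star$ by the factor

$$
(1-2\eta\delta+\eta^2\Lambda^2)^{1/2}\le1-\frac{\delta^2}{2\Lambda^2}.
$$

The estimation error adds at most $\eta\gamma s$ per step. By the choice of $S$, the output $\theta$ satisfies

$$
\|\theta-x^\star\|\le\frac{\delta}{10\Lambda}\|c-x^\star\|+\frac{2\gamma s}{\delta}.
$$

Let $r=H(\theta)$. Then $\delta\|\theta-x^\star\|\le\|r\|\le\Lambda\|\theta-x^\star\|$. Also,

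$$
\|c-x^\star\|\le\|c-\theta\|+\frac{\|r\|}{\delta}\le\gamma\|g(\theta)\|+\frac{2\|r\|}{\delta}.
$$

Combining these bounds and rearranging gives

$$
\|r\|\le\frac{\delta\gamma}{8}\|g(\theta)\|+\frac{5\Lambda\gamma s}{2\delta}.
$$

Put $h=\theta-z=\hat g(\theta)/\nu$ and $\hat r=\theta-c+\gamma\hat g(\theta)$. We have $\|g(\theta)\|\le\|h\|+s$ and $\|\hat r-r\|\le\gamma s$, so

$$
\|\hat r\|\le\frac{\delta\gamma}{8}\|h\|+\frac{4\Lambda\gamma s}{\delta}. \tag{10}
$$

*The bracket.* Since $z-c=\hat r-(1+\gamma\nu)h$ and $1+\gamma\nu\le\frac32$,

$$
(1-\alpha)\|z-c\|^2\ge(1-\alpha)(1+\gamma\nu)^2\|h\|^2-3\|h\|\|\hat r\|.
$$

Write $\gamma^\star=\gamma^\star(1/k)$. By (3) and (4), $\gamma\nu-\gamma^\star\ge\frac34\delta\gamma$. Thus

$$
(1-\alpha)(1+\gamma\nu)^2-(1+\gamma^\star)^2\ge\tfrac32\delta\gamma-\tfrac94\alpha=\tfrac54\delta\gamma .
$$

Using (10), maximizing over $\|h\|$, and using $\gamma\le\frac12$, we obtain

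$$
(1+\gamma^\star)^2\|h\|^2-(1-\alpha)\|z-c\|^2\le-\frac78\delta\gamma\|h\|^2+\frac{12\Lambda\gamma s}{\delta}\|h\|\le\frac{21\Lambda^2s^2}{\delta^3}.
$$

Multiply by $1-1/k=(1+\gamma^\star)^{-2}\le1$. ∎

## D Proof of Theorem 3

Write $z_j$ for the response to $\theta_j$. By Lemma 2 and (6),

$$
2\operatorname{Gap}=\sum_jw_j\big(\|\theta_j\|^2-2\langle\theta_j,z_j\rangle\big)+\Big\|\sum_jw_jz_j\Big\|^2. \tag{11}
$$

If the $z_j$ are unit vectors with nonnegative inner products, the last term is at least $\sum_jw_j^2\ge1/k$, whatever the weights.

In (a), (c) and (d), the responses are continuous and bounded, so Brouwer's theorem gives a Multi-PS solution. In (b) we exhibit one.

### D.1 Part (a)

Let $J=N+k$. For $\xi\in\mathbb R^{J-1}$, put $\tau_v=\sum_{l=v}^{J-1}\xi_l^2$, with $\tau_J=0$. Define $u(\xi)\in\mathbb R^J$ by

$$
u_1=e^{-\tau_1/2},\qquad u_{v+1}=\big(e^{-\tau_{v+1}}-e^{-\tau_v}\big)^{1/2}.
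$$

This map has four properties.

1. *It is a nonnegative unit vector.* Indeed, $q_v:=\sum_{l\le v}u_l^2=e^{-\tau_v}$, and $q_J=1$.

2. *It reveals one coordinate at a time.* If $\xi_l=0$ for all $l\ge t$, then $u_l=0$ for all $l>t$.

3. *It is 1-Lipschitz.* Let $\phi_v=\arccos e^{-\xi_v^2/2}$. This is a 1-Lipschitz function of $\xi_v$, since its derivative away from zero has modulus $|\xi_v|/(e^{\xi_v^2}-1)^{1/2}\le1$. We have $u=u^{(J-1)}$, where $u^{(0)}=1$ and $u^{(v)}=(\cos\phi_v\,u^{(v-1)},\ \sin\phi_v)$. For a second input, marked with tildes,
$$\|u^{(v)}-\tilde u^{(v)}\|^2=2-2\cos(\phi_v-\tilde\phi_v)+\cos\phi_v\cos\tilde\phi_v\,\|u^{(v-1)}-\tilde u^{(v-1)}\|^2 .$$
The right side is at most $(\xi_v-\tilde\xi_v)^2+\|u^{(v-1)}-\tilde u^{(v-1)}\|^2$. The claim follows by induction.

4. *It satisfies $\sum_{v<J}\xi_vu_v\le2$.* Put $q_0=0$. By Cauchy–Schwarz, the square of this sum is at most
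$$\Big(\sum_{v<J}(\tau_v-\tau_{v+1})e^{-\tau_v/2}\Big)\Big(\sum_{v<J}\frac{q_v-q_{v-1}}{\sqrt{q_v}}\Big)\le\int_0^\infty e^{-x/2}dx\int_0^1\frac{dq}{\sqrt q}=4 .$$

Treat the $k$ outputs as further deployments, giving points $y_1,\dots,y_J$. When $y_t$ is chosen, pick a unit vector $e_t$ orthogonal to $y_1,\dots,y_t,e_1,\dots,e_{t-1}$. This is possible because $d\ge2J$. Define

$$
T(\theta)=\sum_{v=1}^Ju_v\big(\rho\langle e_1,\theta\rangle,\dots,\rho\langle e_{J-1},\theta\rangle\big)\,e_v .
$$

Since $\langle e_l,y_t\rangle=0$ for $l\ge t$, property 2 shows that $T(y_t)$ is determined by $e_1,\dots,e_t$. The responses can therefore be given online, and they agree with the final map.

By properties 1 and 3, $T$ is $\rho$-Lipschitz, and its values are unit vectors with nonnegative inner products. By property 4 and $\langle e_J,y_t\rangle=0$, we have $\langle y_t,T(y_t)\rangle\le2/\rho$. Now (11) gives $2\operatorname{Gap}\ge1/k-4/\rho$. ∎

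### D.2 Part (b)

Let $J=N+1$ and $q=\sqrt{1+\rho^{-2}}-\rho^{-1}$. Then $e^{-1/\rho}\le q<1$ and $\frac\rho2(q^{-1}-q)=1$. Define a linear map $B$ on $\mathbb R^J$ by

$$
(Bx)_v=\tfrac\rho2(x_{v-1}-x_{v+1}),\qquad\text{with }x_0=0\text{ and }x_{J+1}=qx_J .
$$

Its absolute row and column sums are at most $\rho$, so $\|B\|\le\rho$. Also $\langle x,Bx\rangle=-\frac\rho2qx_J^2\le0$.

Choose $e_1,\dots,e_N$ as in part (a). Choose a unit vector $e_J$ orthogonal to them, to all deployments and to all outputs. This is possible because $d\ge2N+k+1$. With $E=(e_1,\dots,e_J)$, set

$$
T(\theta)=e_1+EBE^\top\theta .
$$

Again $T(y_t)$ is determined by $e_1,\dots,e_t$. Direct substitution shows that $T$ has the fixed point

$$
\theta^\star=\frac1{1+\rho q/2}\sum_{v=1}^Jq^{v-1}e_v .
$$

Every output $\theta$ is orthogonal to $e_J$, so

$$
\ell(\theta;T(\theta))-\ell(\theta^\star;T(\theta))=\tfrac12\|\theta-\theta^\star\|^2-\langle\theta-\theta^\star,T(\theta)-T(\theta^\star)\rangle\ge\tfrac12\langle e_J,\theta^\star\rangle^2\ge\frac{e^{-2N/\rho}}{2(1+\rho)^2}.
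$$

Averaging over the menu proves the claim. ∎

### D.3 Parts (c) and (d)

We use the following result of Rubinstein (2016, Theorem 1.4, proved in Section 3 there).

> There are absolute constants $M\ge1$ and $c_0\in(0,1)$ for which the following problem is PPAD-hard. Given an efficiently computable map $F_0:[0,1]^{d_0}\to[0,1]^{d_0}$ that is $M$-Lipschitz in the Euclidean norm, find $x$ with $\|F_0(x)-x\|\le c_0\sqrt{d_0}$.

Rescale the cube by $d_0^{-1/2}$, and precompose the map with the projection onto the cube. This gives an $M$-Lipschitz map $F$ from $\mathbb R^{d_0}$ into its unit ball. Call $x$ a *solution* if $\|F(x)-x\|\le c_0$. Projecting a solution onto the cube solves the original problem, because the projection is nonexpansive and fixes $F(x)$.

All maps below can be evaluated to any precision in polynomial time. After halving $c_0$, we may ignore rounding.

**Part (d).** Let $\Pi$ be the projection onto the unit ball, and define

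$$
u(\xi)=\Pi\big((F(\xi)-\xi)/c_0\big).
$$

This map is $(M+1)/c_0$-Lipschitz. It is a nonnegative multiple of $F(\xi)-\xi$, so $\langle\xi,u(\xi)\rangle\le\langle F(\xi),u(\xi)\rangle\le1$. It has norm one unless $\xi$ is a solution.

Put $T_1(\theta)=u(4n\theta)$ and $T_i=0$ for $i>1$. Then $\epsilon_1\le4n(M+1)/c_0$, and the other sensitivities vanish. If $4n\theta_1$ is not a solution, (11) gives

$$
2\operatorname{Gap}\ge-\frac2n\cdot\frac1{4n}+\frac1{n^2}=\frac1{2n^2}.
$$

So any menu with smaller gap yields a solution. ∎

**Part (c).** We build a response that is nearly orthogonal to its input, one tensor factor at a time. Matrix norms are Frobenius norms. Let $d_1=d_0+1$, $a=1/(4k)$ and $\beta=c_0/17$.

*Encoding and decoding.* Define

$$
\psi(x)=\frac{(1,x)}{\sqrt{1+\|x\|^2}}\in\mathbb R^{d_1}.
$$

This map is 1-Lipschitz. Its values on the unit ball are unit vectors with nonnegative inner products.

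Let $Y$ be a matrix with $d_1$ rows and $\|Y\|\le1$. Write the first column of $YY^\top$ as $(v_0,v)$, with $v_0\in\mathbb R$, and set

$$
\pi(Y)=\frac{v}{\max\{v_0,1/2\}}.
$$

The first column is a 2-Lipschitz function of $Y$ and has norm at most one. On the unit ball, the quotient is a 6-Lipschitz function of that column. Hence $\pi$ is 12-Lipschitz. Moreover, $\pi(\psi(x)y^\top)=x$ whenever $\|x\|\le1$ and $\|y\|=1$.

*One layer.* For any matrix $X$ with $d_1$ rows, set

$$
x(X)=\pi\Big(\frac{X}{\max\{\|X\|,a\}}\Big),\qquad\varphi(X)=\psi\big(F(x(X))\big).
$$

The pointwise Lipschitz constant of $\varphi$ at $X$ is at most $12M/\max\{\|X\|,a\}$. We claim that

$$
\|X\|\ge a\ \text{ and }\ x(X)\text{ is not a solution}\quad\Longrightarrow\quad\|\varphi(X)^\top X\|\le\sqrt{1-\beta^2}\,\|X\|. \tag{12}
$$

Suppose that $\|X\|\ge a$ and that the inequality on the right fails. Let $Y=X/\|X\|$, $\varphi=\varphi(X)$ and $y=Y^\top\varphi$. Then $\|y\|^2>1-\beta^2$. The matrix $Y'=\varphi y^\top/\|y\|$ satisfies

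$$
\|Y-Y'\|^2=2-2\|y\|\le2\beta^2 .
$$

Also $\pi(Y)=x(X)$ and $\pi(Y')=F(x(X))$. Thus $\|F(x(X))-x(X)\|\le12\sqrt2\,\beta\le c_0$, so $x(X)$ is a solution. This proves (12).

*All layers.* Let $R=\lceil2\beta^{-2}\log(4k)\rceil$, so that $(1-\beta^2)^{R/2}\le a$. Identify $\mathbb R^d$ with $(\mathbb R^{d_1})^{\otimes R}$. For fixed $k$, the dimension $d=d_1^R$ is polynomial in $d_0$.

Given $\theta$, set $X_0=\theta$. For $i=1,\dots,R$, view $X_{i-1}$ as a matrix whose rows are indexed by its first tensor factor, and put

$$
\varphi_i=\varphi(X_{i-1}),\qquad X_i=\varphi_i^\top X_{i-1}.
$$

Define $T(\theta)=\varphi_1\otimes\cdots\otimes\varphi_R$. The values of $T$ are unit vectors with nonnegative inner products, and $\langle\theta,T(\theta)\rangle=X_R$.

*Sensitivity.* The map $X\mapsto\varphi(X)^\top X$ has pointwise Lipschitz constant at most $1+12M$, so it is $(1+12M)$-Lipschitz. The map $\varphi$ is $12M/a$-Lipschitz. Hence $T$ has Lipschitz constant at most

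$$
\sum_{i=1}^R\frac{12M}{a}(1+12M)^{i-1}\le4k(1+12M)^R\le(4k)^C
$$

for an absolute constant $C$.

*Soundness.* Suppose that none of $x(X_0),\dots,x(X_{R-1})$ is a solution. The norms $\|X_i\|$ never increase. By (12), they shrink by the factor $\sqrt{1-\beta^2}$ at each step until they fall below $a$. Therefore

$$
|\langle\theta,T(\theta)\rangle|\le a\max\{1,\|\theta\|\},\qquad\text{and so}\qquad\|\theta\|^2-2\langle\theta,T(\theta)\rangle\ge-2a .
$$

If this holds for all $k$ models, then (11) gives $2\operatorname{Gap}\ge1/k-2a=1/(2k)$, whatever the weights. So for any menu with gap below $1/(4k)$, one of the $kR$ decoded points is a solution. These points can be computed and tested in polynomial time. ∎
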